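\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Hcal{{\mathcal H}}
\def\Ocal{{\mathcal O}}
\def\Xcal{{\mathcal X}}
\def\bs{\backslash}
\def\bss{{\bs\!\bs}}
\def\bb{{\rm bb}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ord{\operatorname{ord}}
\newcommand\proj{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A period map in dimension twelve]{On a period map that is an open
embedding in dimension twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

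\begin{abstract}
Engel recently found a family of Calabi--Yau threefolds whose period map is
birational onto a ball quotient of dimension 12, two more than for cubic
threefolds. We prove that this map is an open embedding on the moduli space of
the members with canonical singularities, and that its image is exactly the
complement of the mirrors of norm one. The invariants of the family are
identified with the automorphic forms having poles on these mirrors. The proof
compares two volumes and needs no classification of degenerations. We deduce
that the next ball quotient in the series, which has dimension 13 and is
commensurable with the one in Allcock's monstrous proposal, is rationally
connected.
\end{abstract}

\maketitle

\section*{Introduction}
A few moduli spaces embed as open subsets in arithmetic ball quotients by way of
the periods of an auxiliary variety. Such a description is complete only when
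one can name the points that are missed. Looijenga and Swierstra \cite{LS}
explained why these tend to form an arrangement of totally geodesic divisors,
and gave a criterion that finds the arrangement from the degenerate fibers. The
image was then determined for cubic threefolds \cite{ACT,LS3} and, in type IV,
for cubic fourfolds \cite{La,Lo4}. These proofs start from a classification of
the semistable degenerations.

Cubic threefolds give a ball of dimension 10. This was the largest example until
Engel \cite{En} found one of dimension 12. His parameter space is the
Grassmannian $Z$ of Lagrangian subspaces in a sum of three spaces of binary
cubics, taken modulo $G=\SL(2,\CC)^3\rtimes S_3$. A Lagrangian determines a
Calabi--Yau double cover of $(\PP^1)^3$, and its periods give a birational map
to the quotient of $\BB^{12}$ by the unitary group $U_{12}$ of the unimodular
Eisenstein lattice of signature $(12,1)$. Engel's note does not determine where
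this map is an embedding, nor what its image is.

Our main result, Theorem \ref{thm:main}, settles both questions. If
$Z^c\subset Z$ is the locus where the threefold has canonical singularities,
then the period map is an isomorphism
\[
G\bs Z^c\;\cong\;U_{12}\bs\Big(\BB^{12}-\bigcup_{e\cdot e=1}e^\perp\Big).
\]
Moreover, the $G$-invariants of degree $3m$ are exactly the automorphic forms of
weight $6m$ with poles along the omitted mirrors.

Two things prevent us from following \cite{LS}. We have no list of the
semistable Lagrangians. Also, twelve of the mirrors meet in a point, so that
Looijenga's compactification \cite{Lo} adds a divisor and cannot be the GIT
quotient. We count automorphic forms instead. The forms with poles on the
arrangement pull back to invariants, and any further omitted divisor would make
the algebra of invariants grow strictly faster than the algebra of these forms.
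We construct enough forms to show that the two growth rates are equal. Engel had
compared the invariants with the \emph{holomorphic} forms. He found the ratio
$1.006619\ldots$, and concluded that the degree is one. Our count accounts for
the excess exactly. It is guided by the work of Laza and O'Grady \cite{LO} on
quartic surfaces, where a Borcherds product on a deep stratum of the arrangement
also alters the expected picture.

We give two applications. Corollary \ref{cor:index} determines the index of the
subgroup of $U_{12}$ generated by the reflections in vectors of norm two, which
was left open in \cite{En}. Theorem \ref{thm:13} shows that the analogous
quotient of $\BB^{13}$ is rationally connected. Its group is commensurable with
the one for which Allcock \cite{Al2} asked for a modular interpretation. We do
not obtain such an interpretation, nor do we prove unirationality.

Section \ref{sect:crit} contains the volume criterion and Section
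\ref{sect:auto} the count of automorphic forms. Section \ref{sect:geo} turns to
Engel's family and proves the main theorem. The facts we quote about this family
are collected in Theorem \ref{thm:engel}. They appear in \cite{En} with proofs
in outline, and we do not reprove them. The applications are in Section
\ref{sect:app}. The appendix constructs the Borcherds products that we use and
carries out the arithmetic.
\\

Throughout, $\Ecal$ is the ring of Eisenstein integers and $\Lambda_n$ is
$\Ecal^{n+1}$ with the hermitian form
$x\cdot y=-x_0\bar y_0+x_1\bar y_1+\dots+x_n\bar y_n$. The \emph{norm} of $x$ is
$x\cdot x$. We write $U_n$ for the unitary group of $\Lambda_n$, $V_n^-$ for the
set of vectors of negative norm in $\Lambda_n\otimes_\Ecal\CC$, and put
$\BB^n=\PP(V_n^-)$ and $X_n=U_n\bs\BB^n$. A \emph{form of weight $w$} is an
invariant meromorphic function on the cone of negative vectors that is
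homogeneous of degree $-w$. The class of weight one is denoted $\lambda$. It is
an ample $\QQ$-line bundle on the Baily--Borel compactification, which we
indicate by a superscript $\bb$.

\section{A volume criterion for period maps}\label{sect:crit}

Let $X=\Gamma\bs\BB^n$ be any arithmetic ball quotient with $n\ge2$, and let
$\Hcal$ be a union of finitely many $\Gamma$-orbits of rational hyperplanes. Let
$X^\circ\subset X$ be the complement of their image, and $M_w$ the space of
forms of weight $w$ that are holomorphic outside $\Hcal$. Fix $k>0$ such that
$k\lambda$ is a very ample line bundle on $X^\bb$.

\begin{proposition}\label{prop:crit}
Let $S$ be a normal projective variety of dimension $n$ with an ample line
bundle $\Fcal$, and let
\[
\phi:\oplus_{m\ge0}M_{km}\to\oplus_{m\ge0}H^0(S,\Fcal^{m})
\]
be an injective homomorphism of graded algebras. Denote by
$P:S\dashrightarrow X$ the dominant rational map that it defines. If
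\begin{equation}\label{eq:crit}
\liminf_{m\to\infty}\frac{n!\,\dim M_{km}}{m^n}\ge c_1(\Fcal)^n,
\end{equation}
then $\phi$ is an isomorphism, $P$ is birational, and $P^{-1}$ restricts to an
open embedding $\iota:X^\circ\to S$.
\end{proposition}

\begin{proof}
The first step is Engel's \cite[Prop.~2]{En}. Let $g_1,\dots,g_d$ be a basis of
$\CC(S)$ over $\CC(X)$, and choose $t\ne0$ in some $H^0(S,\Fcal^{m_0})$ such
that all $tg_i$ are regular. Multiplication by these sections embeds
$M_{km}^{\oplus d}$ in $H^0(S,\Fcal^{m+m_0})$. So \eqref{eq:crit} forces $d=1$.

Every $s\in H^0(S,\Fcal^a)$ with $a>0$ can now be regarded as a form of weight
$ka$. Suppose it has a pole of order $b>0$ along a prime divisor $E$ of
$X^\circ$. For $1\le j<m/a$, choose a space $N_j$ of holomorphic forms of weight
$k(m-ja)$ that is maximal among those that restrict injectively to $E$. As
$k\lambda$ is very ample,
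\[
\dim N_j\ge\binom{m-ja+n-1}{n-1}.
\]
A nonzero element of $s^jN_j$ has a pole of exact order $jb$ along $E$, whereas
the elements of $M_{km}$ have none. So the sum $M_{km}+\sum_js^jN_j$ in
$H^0(S,\Fcal^m)$ is direct. But $\sum_j\dim N_j$ is at least a fixed positive
multiple of $m^n$ for large $m$, which contradicts \eqref{eq:crit}. Hence
$s\in M_{ka}$, and $\phi$ is an isomorphism.

The holomorphic forms of weight $k$ have no common zero on $X$. We therefore get
a morphism $\iota:X^\circ\to\proj(\oplus_mM_{km})=S$. These same forms show that
$P$ is regular on the image of $\iota$ and that $P\iota$ is the identity. So
$\iota$ is injective and birational. As $S$ is normal, Zariski's main theorem
shows that $\iota$ is an open embedding.
\end{proof}

\section{The automorphic setting}\label{sect:auto}

\subsection*{Mirrors and volumes}
We call $v^\perp$ a \emph{short mirror} if $v\in\Lambda_n$ has norm $1$ and a
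\emph{long mirror} if it has norm $2$. Let $H_1$ and $H_2$ be the reduced
divisors on $\BB^n$ formed by the short and by the long mirrors, and let
$\bar H_1,\bar H_2$ be their reduced images in $X_n$. We put
$X_n^\circ=X_n-\bar H_1$.

A reflection with eigenvalue $\xi$ in a primitive positive vector $v$ preserves
$\Lambda_n$ precisely when $\xi$ is a unit of $\Ecal$ and $v\cdot v$ divides
$1-\xi$. So for $n\ge2$ the map $\BB^n\to X_n$ ramifies with index $6$ along
$H_1$, with index $2$ along $H_2$, and along no other divisor.

Two distinct short mirrors that meet in $\BB^n$ are orthogonal. Every unimodular
$\Ecal$-lattice of signature $(n,1)$ is isometric to $\Lambda_n$
\cite[Thm.~7.1]{Al}. So the orthogonal complement of $k$ orthonormal vectors in
$\Lambda_n$ is a copy of $\Lambda_{n-k}$. A general point of the corresponding
ball $\BB^{n-k}$ lies on exactly $k$ short mirrors, and therefore the image of
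this ball in $X_n$ is birational to $X_{n-k}$.

The following is proved in the appendix.

\begin{proposition}\label{prop:borch}
For $n=7,12,13$ there is a holomorphic form $\Psi_n$ for $U_n$, with a character
of finite order, whose weight and divisor are as follows:
\[
\begin{array}{c|ccc}
n&7&12&13\\ \hline
\text{weight}&1&27&15\\
\text{divisor}&H_1&H_2+18H_1&H_2+12H_1
\end{array}
\]
The forms $\Psi_{12}$ and $\Psi_{13}$ vanish at every cusp.
\end{proposition}

Let $\mu_n$ be the degree of $\lambda^n$ on $X_n^\bb$. It is given by Prasad's
volume formula \cite{Pr} together with the proportionality principle \cite{Mu};
see \cite{ES} for the evaluation for unitary groups. Let $\chi$ be the quadratic
character modulo $3$. Put $L_j=|\zeta(1-j)|$ for even $j$ and
$L_j=|L(1-j,\chi)|$ for odd $j$. Then
\begin{equation}\label{eq:mu}
\mu_n=\frac{\epsilon_n}{2^n}\prod_{j=2}^{n+1}L_j,\qquad
\epsilon_n=\begin{cases}1&\text{if $n$ is even,}\\
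3^l-(-1)^l&\text{if $n=2l-1$.}\end{cases}
\end{equation}
Here $\epsilon_n$ is the local factor at $3$, where the reductive quotient of
the parahoric subgroup is the special orthogonal group of
$\Lambda_n/\sqrt{-3}\Lambda_n$. For $n=2l-1$ that group is split exactly when
$l$ is odd.

For the rest of this section $n=12$, and $M_w$ is the space of forms of weight
$w$ for $U_{12}$ that are holomorphic outside $H_1$. It is zero unless $6$
divides $w$.

\subsection*{A nef divisor}
Let $Y$ be the toroidal compactification of the quotient of $\BB^{12}$ by the
principal congruence subgroup of level $5$, which is neat. It is smooth and
projective, and $U_{12}$ acts on it through a finite group. Its boundary $T$ is
a disjoint union of abelian varieties $T_j$.

Let $T_j$ belong to the primitive isotropic vector $u$, and put
$K=u^\perp/\Ecal u$. This is a positive definite unimodular lattice, and the
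tangent space of $T_j$ is $K\otimes_\Ecal\CC$. The class $\lambda$ is trivial on
$T_j$, and the class of $-T_j|T_j$ is a positive multiple of the hermitian form
of $K$. In particular $\lambda-\delta T$ is ample for small $\delta>0$.

Let $D_i$ be the closures in $Y$ of the images of the short mirrors, and put
$D=\sum_iD_i$. Norm one vectors that are congruent modulo $5$ are not
orthogonal, so no $D_i$ crosses itself in the interior. A neighborhood of $T_j$
is a disk bundle over $T_j$. In it, $D$ is the preimage of a union of translates
of the abelian subvarieties with tangent space $e^\perp$, where $e\in K$ has
norm one. Any two such $e$ are proportional or orthogonal. It follows that $D+T$
is a divisor with simple normal crossings.

If $e\in\Lambda_{12}$ defines $D_i$, then $x\mapsto x\cdot e$ is an equation for
$D_i$ of weight $-1$. It remains so at the boundary, where $-\lambda$ is
generated by $x\mapsto x\cdot u$. Hence
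\begin{equation}\label{eq:normal}
D_i|D_i\equiv-\lambda .
\end{equation}
By a \emph{stratum} we mean a connected component $Y'$ of an intersection of
$k\le5$ of the $D_i$. It is a toroidal compactification of a finite cover of
$X_{12-k}$. The other $D_i$ cut out on it the analogous divisor $D'$, so that
$D|Y'\equiv D'-k\lambda$.

\begin{lemma}\label{lemma:nef}
There are rational numbers $c_j\ge0$ such that
$A=4\lambda+D+\sum_jc_jT_j$ is $U_{12}$-invariant and nef, and such that
$A^2\cdot Y'\equiv0$ for every stratum $Y'$ of dimension $8$.
\end{lemma}

\begin{proof}
The stabilizer of $u$ in $U_{12}$ induces the full unitary group of $K$, which
is transitive on the vectors of norm one. So the class of $D|T_j$ is a positive
multiple of $z\mapsto\sum_e|z\cdot e|^2$, where the sum is over these vectors.
If they span $K$, this is proportional to the form of $K$, and we define $c_j>0$
by $(D+c_jT_j)|T_j\equiv0$. Otherwise it is degenerate, and we put $c_j=0$. In
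both cases $A|T_j$ is nef.

Let $Y'$ be a stratum of dimension $7$. The form $\Psi_7$ gives a relation
$\lambda\equiv D'+\sum b_{T'}T'$ on $Y'$, where $T'$ runs over its boundary
components. Restriction to $T'$ gives $(D'+b_{T'}T')|T'\equiv0$. Suppose
$T'\subset T_j$. The lattice of $T'$ is the complement of five orthonormal
vectors in $K$, so it is spanned by norm one vectors if and only if $K$ is. If
it is, then also $(D'+c_jT')|T'\equiv0$, and so $b_{T'}=c_j$. If it is not, then
$D'|T'$ is degenerate while $T'|T'$ is definite, and so $b_{T'}=0=c_j$. Hence
\[
A|Y'\equiv-\lambda+D'+\textstyle\sum b_{T'}T'\equiv0 .
\]

Now take an irreducible curve that is not contained in $T$ and lies in exactly
$k$ of the $D_i$. If $k\ge5$, then it lies in a stratum of dimension $7$, and
$A$ has degree zero on it. If $k\le4$, then by \eqref{eq:normal} the degree of
$A$ on it is at least that of $(4-k)\lambda$. So $A$ is nef.

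On a stratum $Y'$ of dimension $8$ we have $A\equiv D'+\sum c_jT_j|Y'$. The
class $A$ is numerically trivial on every component of this divisor. This proves
the last assertion.
\end{proof}

\subsection*{Forms with prescribed poles}
For a sequence $q=(q_1,\dots,q_k)$ of multiples of $6$, all greater than $26$,
we put $|q|=\sum q_i$ and
\[
P_q(x)=\sum(x\cdot v_1)^{-q_1}\cdots(x\cdot v_k)^{-q_k}.
\]
The sum is over the ordered $k$-tuples of distinct short mirrors $v_i^\perp$,
with $v_i$ of norm one, and $P_\emptyset=1$. For $k=1$ these are the series used
in \cite{Lo}. The number of lattice vectors $v$ of a given norm with
$|x\cdot v|\le R$ is $O(R^{26})$, locally uniformly in $x\in V_{12}^-$. So the
series converges normally and $P_q\in M_{|q|}$. For $w>26$ divisible by $6$ we
also have the Eisenstein series $E_w=\sum(x\cdot u)^{-w}$, summed over the
primitive isotropic $u$. It is holomorphic and is nonzero at every cusp.

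Fix orthonormal vectors $e_1,\dots,e_4\in\Lambda_{12}$, put $z_i=x\cdot e_i$,
and regard $V_{12-k}^-$ as the locus $z_1=\dots=z_k=0$. For $k\le3$ let $d_k(w)$
be the dimension of the space of restrictions to $V_{12-k}^-$ of the holomorphic
forms of weight $w$. Then, as $w\to\infty$ in $6\ZZ$,
\begin{equation}\label{eq:dk}
d_k(w)\ge(1+o(1))\,\mu_{12-k}\frac{w^{12-k}}{(12-k)!}.
\end{equation}
For sufficiently divisible $w$ this follows from Serre vanishing on
$X_{12}^\bb$. The other weights are reached by multiplying with Eisenstein
series.

Let $M_{w,a}\subset M_w$ consist of the forms with poles of order at most $a$.
The \emph{leading coefficient} of $f\in M_{w,a}$ is the restriction of
$(z_1z_2z_3z_4)^af$ to $V_8^-$. Let $d(w,a)$ be the dimension of the space of
these leading coefficients.

\begin{lemma}\label{lemma:lead}
Let $r,y>0$ be real. If $(w,a)\in(6\ZZ)^2$ varies with $t\to\infty$ in such a
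way that $(w,a)/t\to(r+4y,y)$, then
\[
\liminf\frac{d(w,a)}{t^8}\ge
\mu_8\frac{r^8}{8!}+\frac{\mu_7}{6}\,\frac{r^7y}{7!}.
\]
\end{lemma}

\begin{proof}
Choose rational numbers $0<r'<r$ and $0<y'<y$. For small rational $\delta>0$ the
class $B=r'\lambda+y'A-\delta T$ is ample by Lemma \ref{lemma:nef}. It descends
to the quotient of $Y$ by $U_{12}$. Let $\bar Y'$ be the image in this quotient
of the stratum defined by $e_1,\dots,e_4$. For sufficiently divisible $m$, the
sections of $mB$ on the quotient are elements of $M_{m(r'+4y'),my'}$, and their
restrictions to $\bar Y'$ are their leading coefficients. Serre vanishing gives
\[
d(m(r'+4y'),my')\ge(B^8\cdot\bar Y')\,m^8/8!+O(m^7).
\]
The variety $\bar Y'$ is birational to $X_8$, and $\BB^8\to X_8$ ramifies with
index $6$ over a divisor birational to $X_7$. So $\lambda^8\cdot\bar Y'=\mu_8$
and $\lambda^7\cdot A\cdot\bar Y'=\mu_7/6$. As $A^2\cdot\bar Y'\equiv0$, the
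number $B^8\cdot\bar Y'$ tends to $\mu_8r'^8+8r'^7y'\mu_7/6$ when $\delta\to0$.

Now take $m=t+O(1)$ and write $(w,a)=m(r'+4y',y')+(w_1+4a_1,a_1)$. For large
$t$, both $w_1$ and $a_1$ are large multiples of $6$. The form
$E_{w_1}P_{(a_1,a_1,a_1,a_1)}\in M_{w_1+4a_1,a_1}$ has a nonzero leading
coefficient. Multiplication by it shows that $d(w,a)\ge d(m(r'+4y'),my')$. Let
$\delta\to0$ and then $(r',y')\to(r,y)$.
\end{proof}

\begin{theorem}\label{thm:count}
As $w\to\infty$ in $6\ZZ$, we have $\liminf 12!\,\dim M_w/w^{12}\ge v$, where
\begin{equation}\label{eq:v}
v=\sum_{k=0}^4\frac{\mu_{12-k}}{6^k\,k!}+\frac{\mu_7}{6^5\cdot96}
=\frac1{6\cdot2^{12}}\cdot\frac{71\,272\,541}{3\,401\,222\,400}.
\end{equation}
\end{theorem}

\begin{proof}
We attach subspaces $N_p\subset M_w$ to strictly decreasing sequences
$p=(p_1,\dots,p_k)$ of positive multiples of $6$ with $0\le k\le4$ and $|p|<w$.

If $k\le3$, we require all $p_i>26$. Choose a space $N'_p$ of holomorphic forms
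of weight $w-|p|$ that has dimension $d_k(w-|p|)$ and restricts injectively to
$V_{12-k}^-$. Put $N_p=P_pN'_p$.

If $k=4$, we require $p_3-p_4>26$. Put $a=p_4$ and $q=(p_1-a,p_2-a,p_3-a)$.
Choose $N'_p\subset M_{w-|q|,a}$ of dimension $d(w-|q|,a)$ on which the leading
coefficient is injective. Put $N_p=P_qN'_p$.

We claim that the sum of the $N_p$ is direct. Let $p$ have length $k$. Expand
$g\in M_w$ as a Laurent series in $z_1,\dots,z_k$ near a general point of
$V_{12-k}^-$, and let $g[p]$ be the coefficient of
$z_1^{-p_1}\cdots z_k^{-p_k}$. Suppose $g\in N_{p'}$.

If $p'$ is shorter than $p$, then every monomial of $g$ has fewer than $k$
negative exponents, and so $g[p]=0$. If $p'$ has length $k$, then the pole
orders in every monomial of $g$ are bounded termwise by a permutation of $p'$.
So $g[p]=0$ unless $p_i\le p'_i$ for all $i$. If $p'=p$, then only one term of
the series $P_p$ or $P_q$ contributes, and $g[p]$ is the restriction or the
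leading coefficient of the factor in $N'_p$. So $g\mapsto g[p]$ is injective on
$N_p$. In a nontrivial relation between the $N_p$, take among the longest
sequences that occur the lexicographically greatest. Its coefficient gives a
contradiction, and the claim follows.

It remains to add up the dimensions. Let $\Delta_k$ be the region
$y_1>\dots>y_k>0$, $|y|<1$. The points $p/w$ lie on a lattice of covolume
$(6/w)^k$. By \eqref{eq:dk}, Lemma \ref{lemma:lead} and Fatou's lemma,
$\liminf\dim M_w/w^{12}$ is at least
\[
\sum_{k=0}^4\frac{\mu_{12-k}}{6^k}\int_{\Delta_k}
\frac{(1-|y|)^{12-k}}{(12-k)!}\,dy
+\frac{\mu_7}{6^5}\int_{\Delta_4}\frac{y_4(1-|y|)^7}{7!}\,dy .
\]
The substitution $t_i=i(y_i-y_{i+1})$, with $y_{k+1}=0$, maps $\Delta_k$ onto
the standard simplex. It shows that the integrals are $1/(k!\,12!)$ and
$1/(4\cdot4!\cdot12!)$ respectively. The numerical value of $v$ is computed in
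the appendix.
\end{proof}

\section{The geometric setting}\label{sect:geo}

\subsection*{Engel's threefolds}
Let $W=W_0\oplus W_1\oplus W_2$ be the orthogonal sum of three copies of
$\Sym^3\CC^2$, each with its invariant symplectic form. The groups
$G^\circ=\SL(2,\CC)^3$ and $G=G^\circ\rtimes S_3$ act on $W$, and hence on the
variety $Z$ of its Lagrangian subspaces. This variety is simply connected and
has dimension $21$. Its Picard group is generated by the Pl\"ucker bundle
$\Ocal(1)$, and $K_Z=\Ocal(-7)$. Let $\hat Z$ be the space of nonzero Pl\"ucker
vectors $\hat L$ of the $L\in Z$.

A point $(\ell_0,\ell_1,\ell_2)\in(\PP^1)^3$ determines the Lagrangian
$\oplus_i\ell_i^2\CC^2$. Pairing its Pl\"ucker vector with $\hat L$ gives a form
$F_{\hat L}$ of degree $(4,4,4)$ on $(\PP^1)^3$ that is linear in $\hat L$. Let
$\Xcal_L$ be the double cover $z^2=F_{\hat L}$. It carries the $3$-form
$\Omega/z$, where $\Omega$ is the invariant generator of
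$K_{(\PP^1)^3}(2,2,2)$. We put
\[
I(\hat L)=\int_{(\PP^1)^3}\frac{|\Omega|^2}{|F_{\hat L}|}\in(0,\infty].
\]
This function has a positive lower bound on every compact subset of $\hat Z$. It
is finite if and only if half the branch divisor is a klt boundary, that is, if
and only if $\Xcal_L$ is normal with canonical singularities
\cite[Prop.~5.20]{KM}. Let $Z^c\subset Z$ be the set of these $L$.

Finally, let $C\subset W$ be the cone of the vectors $(v_0^3,v_1^3,v_2^3)$, and
let $\Sigma\subset Z$ be the set of $L$ that contain a nonzero vector of $C$.

\begin{theorem}[Engel {\cite[\S\S2--4]{En}}]\label{thm:engel}
There is a dense Zariski open subset $Z^\circ\subset Z$, with preimage
$\hat Z^\circ\subset\hat Z$, such that the following hold.
\begin{enumerate}
\item[(i)] Over $\hat Z^\circ$, the third cohomology with coefficients in
$\Ecal$ of a resolution of $\Xcal_L$ contains a canonical local system of
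lattices. After a rescaling of the intersection form these are isometric to
$\Lambda_{12}$. Their complexifications contain the class of $\Omega/z$ as a
negative vector. The resulting period map $Z^\circ\to X_{12}$ is dominant.
\item[(ii)] The local monodromy at a general point of $\Sigma$ is a reflection
of order two in a positive vector.
\item[(iii)] For sufficiently divisible $m\to\infty$,
\[
\dim H^0(Z,\Ocal(m))^{G^\circ}\sim
\frac{71\,272\,541}{3\,401\,222\,400}\cdot\frac{m^{12}}{12!}.
\]
\end{enumerate}
\end{theorem}

The constant in (iii) is obtained in \cite{En} by equivariant localization on
$Z$. The constant in \eqref{eq:v} comes from Bernoulli numbers, and was derived
without reference to $Z$.

By (i), the class of $\Omega/z$ is a multivalued holomorphic map
$\alpha:\hat Z^\circ\to V_{12}^-$. Modulo $U_{12}$ it is single valued and
$G$-invariant. It is homogeneous of degree $-\frac12$, and $-\alpha\cdot\alpha$
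is a constant positive multiple of $I$. So a form $f$ of weight $w$ gives a
$G$-invariant meromorphic function $f(\alpha)$ on $\hat Z^\circ$ of degree
$w/2$. It is nonzero if $f$ is.

\subsection*{The discriminant}
\begin{lemma}\label{lemma:sigma}
$\Sigma$ is an irreducible hypersurface. With its reduced structure it belongs
to $|\Ocal(27)|$.
\end{lemma}

\begin{proof}
The variety $\PP(C)$ is the join of three twisted cubics. It has dimension $5$
and degree $27$, and its singular locus has dimension $3$. At a smooth point $v$
the tangent space $T_vC=\oplus_iv_i^2\CC^2$ is Lagrangian. The Chow form of
$\PP(C)$ restricts to a section of $\Ocal(27)$ with zero set $\Sigma$. The
Lagrangians through a given point of $\PP(W)$ form an irreducible variety of
dimension $15$. So $\Sigma$ is irreducible of dimension $20$.

The Lagrangians that contain a given isotropic plane form a variety of dimension
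$10$. The pairs of orthogonal points of $\PP(C)$ depend on $9$ parameters, and
so do the pairs consisting of a smooth point and a tangent line at that point.
Hence a general $L\in\Sigma$ meets $\PP(C)$ in a single point $[v]$, this point
is smooth, and $L\cap T_vC=\CC v$. Then $L+T_vC=v^\perp$. The Chow hypersurface
is smooth at such an $L$, and its tangent space consists of the maps $L\to W/L$
that send $v$ into $v^\perp/L$. On $T_LZ=\Sym^2L^*$ this is the nontrivial
condition $Q(v,v)=0$. So our section vanishes simply along $\Sigma$.
\end{proof}

Fix $h>0$ such that $\Psi=\Psi_{12}^{2h}$ has trivial character. This is a cusp
form of weight $54h$.

\begin{proposition}\label{prop:pull}
For every $w\in6\ZZ$ and $f\in M_w$, the function $f(\alpha)$ extends to a
section of $\Ocal(w/2)$ on $Z$. In particular $M_w=0$ for $w<0$. The divisor of
$\Psi(\alpha)$ is $h\Sigma$. Along a general disk transversal to $\Sigma$, the
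vector $\alpha$ has a limit in $V_{12}^-$ that lies on no short mirror.
\end{proposition}

\begin{proof}
If $f$ is a cusp form, then its Petersson norm $|f(x)|\,|x\cdot x|^{w/2}$ is
bounded. So
\begin{equation}\label{eq:bound}
|f(\alpha)|\le \text{const}\cdot I^{-w/2}.
\end{equation}
The right hand side is locally bounded on $\hat Z$, and so $f(\alpha)$ extends.
In particular, $\Psi(\alpha)$ is a nonzero section of $\Ocal(27h)$. By Lemma
\ref{lemma:sigma} its order along $\Sigma$ is at most $h$.

Take a general disk transversal to $\Sigma$ with coordinate $t$, lift it to
$\hat Z$, and put $t=s^2$. By Theorem \ref{thm:engel}(ii), $\alpha$ is a single
valued function of $s\ne0$. Write $\alpha=x(s)/g(s)$, where $x(s)$ has
coordinate $x_0=1$. Then $x$ is bounded, so it extends over $s=0$, and
$x(0)\in V_{12}^-$ by the maximum principle. The function $g$ is bounded as
well, because $|g|^{-2}\ge|\alpha\cdot\alpha|$. So it extends, with order
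$b\ge0$ at $0$.

The point $[x(0)]$ is fixed by the monodromy reflection. It therefore lies on a
short or a long mirror, and $\Psi_{12}(x(0))=0$. From
$\Psi(\alpha)=g^{54h}\Psi_{12}(x)^{2h}$ we get
\[
h\ge\ord_t\Psi(\alpha)=27hb+h\ord_s\Psi_{12}(x(s))\ge h .
\]
So $\Psi(\alpha)$ has divisor $h\Sigma$, we have $b=0$, and $\Psi_{12}(x(s))$
has a simple zero. As $\Psi_{12}$ vanishes to order $18$ on $H_1$, the point
$[x(0)]$ is not on $H_1$. This proves the last two assertions.

Now let $f\in M_w$. For large $j$ the product $f\Psi^j$ is a cusp form. So
$f(\alpha)$ is a rational section that is regular off $\Sigma$. It is bounded on
a general transversal disk, and hence regular everywhere.
\end{proof}

\subsection*{The image of the period map}
\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item[(i)] For every $w\in6\ZZ$, the map $f\mapsto f(\alpha)$ is an isomorphism
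of $M_w$ onto $H^0(Z,\Ocal(w/2))^G$.
\item[(ii)] The set $Z^c$ is open, its complement has codimension at least two,
and its points are $G$-stable. The period map extends to $Z^c$ and induces an
isomorphism
\[
G\bs Z^c\cong U_{12}\bs(\BB^{12}-H_1).
\]
\item[(iii)] The set $Z-\Sigma$ is contained in $Z^c$, and this isomorphism
restricts to
\[
G\bs(Z-\Sigma)\cong U_{12}\bs(\BB^{12}-H_1-H_2).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi:Z^{\rm ss}\to S=G\bss Z^{\rm ss}$ be the GIT quotient. As $G^\circ$ is
semisimple and $\operatorname{Pic}(Z)=\ZZ$, its function field is $\CC(Z)^G$,
and likewise for $G^\circ$.\\

\emph{The degree of $S$.} We first check that $S_3$ acts faithfully on
$\CC(Z)^{G^\circ}$. For general $L$ and $i\in\ZZ/3$, the space
$L\cap(W_i\oplus W_{i+1})$ projects to a plane $\Pi_i\subset W_i$. Any three
nondegenerate planes arise in this way: take for $L$ the sum of the graphs of
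anti-isometries $\Pi_i\to\Pi_{i+1}^\perp$. A plane in $\Sym^3\CC^2$ has a
modulus under $\SL(2,\CC)$. We thus get three independent invariants that are
permuted by a $3$-cycle. Every nontrivial normal subgroup of $S_3$ contains the
$3$-cycles, so the action is faithful. By Theorem \ref{thm:engel}(iii) and
\eqref{eq:v}, the variety $S$ has dimension $12$, and $\Ocal(1)$ has degree
$2^{12}v$ on it.\\

\emph{The algebra of invariants.} Let $k\in6\ZZ$ be positive and sufficiently
divisible, and let $\Fcal$ be the line bundle on $S$ to which $\Ocal(k/2)$
descends. Then $c_1(\Fcal)^{12}=k^{12}v$. Proposition \ref{prop:pull} provides
the homomorphism $\phi$ of Proposition \ref{prop:crit}, and Theorem
\ref{thm:count} provides the inequality \eqref{eq:crit}. So (i) holds when $k$
divides $w$, and the period map $P:S\dashrightarrow X_{12}$ has an inverse that
is an open embedding $\iota:X_{12}^\circ\to S$.

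For any $w\in6\ZZ$, a quotient of two Eisenstein series is a nonzero form of
weight $w$. As $P$ is birational, every invariant of degree $w/2$ is therefore
$f(\alpha)$ for some form $f$. We have $f^k\in M_{kw}$, and so $f\in M_w$. This
proves (i).\\

\emph{The image of $\iota$.} Let $S'\subset S$ be the open set where some cusp
form is nonzero, and put $Z'=\pi^{-1}S'$. Then $P$ is a morphism $S'\to X_{12}$,
and $\iota$ maps into $S'$. By Proposition \ref{prop:pull}, $Z'$ contains
$Z-\Sigma$ and a general point of $\Sigma$. So $Z-Z'$ has codimension at least
two.

The divisor $\bar H_1$ is $\QQ$-Cartier on $X_{12}$. Its preimage in $Z'$ is
therefore empty or of pure codimension one. This preimage is contained in the
zero set $\Sigma$ of $\Psi(\alpha)$, but it does not contain a general point of
$\Sigma$. So it is empty. Hence $P:S'\to X_{12}^\circ$ is an isomorphism with
inverse $\iota$.\\

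\emph{The equality $Z'=Z^c$.} If $L\in Z'$, then \eqref{eq:bound} shows that $I$
is bounded on $\hat Z^\circ$ near $\hat L$. Fatou's lemma gives
$I(\hat L)<\infty$.

Conversely, let $I(\hat L)<\infty$. Then the complex singularity exponent of
$F_{\hat L}$ exceeds $\frac12$ everywhere. By the semicontinuity theorem of
Demailly and Koll\'ar \cite[Thm.~0.2]{DK}, $I$ is bounded near $\hat L$. Choose
a sequence in $\hat Z^\circ$ that converges to $\hat L$ and whose periods
converge to a point $y\in X_{12}^\bb$. Let $f$ be a holomorphic form of weight
$w>0$ that is nonzero at $y$, and take it to be a cusp form if $y\in X_{12}$.
Along our sequence the Petersson norm of $f$ is a constant times
$|f(\alpha)|I^{w/2}$, and so it is bounded. If $y$ were a cusp, it would tend to
infinity. So $y\in X_{12}$ and the norm has a positive limit. As $I$ is bounded,
$f(\alpha)$ is nonzero at $\hat L$. Hence $L\in Z'$.\\

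\emph{Stability.} Let $L\in Z'$ have a closed orbit in $Z^{\rm ss}$. Its
stabilizer is reductive. If the stabilizer is infinite, it contains a nontrivial
one-parameter subgroup. This subgroup fixes $\hat L$, because an invariant is
nonzero there. It therefore preserves the finite measure
$|\Omega|^2/|F_{\hat L}|$. On one of the factors $\PP^1$ it acts by
$z\mapsto t^az$ with $a\ne0$. The disjoint sets $2^j\le|z|<2^{j+1}$, $j\in\ZZ$,
then all have the same positive measure, which is impossible.

So the closed orbit in each fiber of $Z'\to S'$ has finite stabilizer, and it is
therefore the whole fiber. This completes the proof of (ii). Assertion (iii)
follows, because the zero set of $\Psi$ is $\Sigma$ on $Z$ and $H_1\cup H_2$ on
the ball.
\end{proof}

\begin{remark}
Every divisor on $S$ is the zero set of an invariant, so $S-X_{12}^\circ$ has
codimension at least two. Looijenga's compactification of $X_{12}^\circ$ has a
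boundary divisor, which belongs to the point where twelve short mirrors meet.
The two compactifications are therefore different.
\end{remark}

\section{Applications}\label{sect:app}

\subsection*{The group generated by the long reflections}
Let $R\subset U_{12}$ be the subgroup generated by the reflections in the long
mirrors, and let $\bar R\subset PU_{12}$ be its image modulo scalars. According
to \cite[\S3]{En}, the index of $R$ is either $6$ or $18$.

\begin{corollary}\label{cor:index}
We have $PU_{12}/\bar R\cong S_3$. The index of $R$ in $U_{12}$ is $18$.
\end{corollary}

\begin{proof}
Let $\BB'\subset\BB^{12}$ consist of the points whose stabilizer in $PU_{12}$ is
trivial or generated by a long reflection. Its image $X'$ is smooth and is the
complement of a set of codimension at least two in $X_{12}^\circ$. By Theorem
\ref{thm:main}, its preimage $Z''\subset Z^c$ is the complement of such a set in
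$Z$. So $Z''$ is simply connected.

On $X'$ we have $K_{X'}\sim_\QQ13\lambda-\frac12\bar H_2\sim_\QQ-14\lambda$,
where the second relation comes from $\Psi_{12}$. This pulls back to
$\Ocal(-7)=K_Z$. The Lie algebra of $G$ spans a trivial subbundle $\mathfrak g$
of $TZ''$. The determinant of $d\pi:TZ''/\mathfrak g\to\pi^*TX'$ is thus a
nonzero section of a trivial line bundle, and hence vanishes nowhere. So
stabilizers act trivially on slices, and $Z''\to X'$ is a fiber bundle whose
fibers are $G$-orbits. It follows that $G^\circ\bs Z''\to X'$ is an unramified
$S_3$-cover with simply connected total space. Hence $\pi_1(X')\cong S_3$.

The cover $\bar R\bs\BB'\to X'$ is unramified, so $PU_{12}/\bar R$ is a quotient
of $S_3$. On the other hand, $\pi_1(\BB')$ is generated by loops around short
mirrors. These map to sixth powers in $\pi_1(X')$, and so to the identity. So
$\BB'\to X'$ lifts to the universal cover. This gives a surjection
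$PU_{12}\to S_3$. It kills the long reflections, since they have fixed points in
$\BB'$. This proves the first assertion.

The elements of $R$ have determinant $\pm1$, whereas a scalar of order $3$ has a
determinant of order $3$. So the index of $R$ is divisible by $18$, and of
Engel's two values only $18$ remains.
\end{proof}

\subsection*{The ball quotient of dimension thirteen}
The lattice of Allcock's monstrous proposal \cite{Al2} has signature $(13,1)$
and determinant $-3^7$. As $3$ is a norm from $\Ecal$, it spans the same
hermitian space over $\QQ(\sqrt{-3})$ as $\Lambda_{13}$. So its ball quotient
and $X_{13}$ have a common finite cover.

Reflective forms were used by Gritsenko and Hulek \cite{GH} to prove
uniruledness, and by Maeda and Odaka \cite{MO} to find Baily--Borel
compactifications that are Fano. The form $\Psi_{13}$ has excess vanishing along
$H_1$, which we handle by contracting that divisor.

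\begin{theorem}\label{thm:13}
The variety $X_{13}^\circ$ is isomorphic in codimension one to a projective
variety of Fano type. In particular, every smooth projective model of $X_{13}$
is rationally connected, and the algebra of forms for $U_{13}$ with poles along
$H_1$ is finitely generated.
\end{theorem}

\begin{proof}
We first show that a rational function $f$ on $X_{13}$ with poles only along
$\bar H_1$ is constant. Suppose it has a pole of order $a>0$ along a short
mirror $e^\perp$. Then $6$ divides $a$, and $(x\cdot e)^af$ restricts on
$e^\perp$ to a nonzero element of $M_{-a}$. This contradicts Proposition
\ref{prop:pull}. So $f$ is regular on $X_{13}$, and hence constant.

Put $B=\frac56\bar H_1+\frac12\bar H_2$ on $X_{13}^\bb$. Then
$K+B\sim_\QQ14\lambda$, and the pair is log canonical and is klt away from the
cusps. This follows from the formula $K_Y+T=14\lambda$ on the toroidal
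compactification of a neat cover \cite{Mu}, together with
\cite[Prop.~5.20]{KM}. The form $\Psi_{13}$ gives an effective $\QQ$-Cartier
divisor
\[
B'=2\bar H_1+\tfrac12\bar H_2\sim_\QQ15\lambda
\]
that passes through every cusp. So $(X_{13}^\bb,B-\epsilon B')$ is klt for small
$\epsilon>0$. By \cite[Cor.~1.4.3]{BCHM} there is a small $\QQ$-factorial
modification $\tilde X\to X_{13}^\bb$, and $\tilde X$ is klt.

The class $\lambda$ is big and semiample on $\tilde X$. Choose
$\Delta\sim_\QQ\lambda$ such that $(\tilde X,\Delta)$ is klt. Then
\[
K_{\tilde X}+\Delta\sim_\QQ B'-B=\tfrac76\bar H_1,
\]
and this has Iitaka dimension zero by the first paragraph. As $\Delta$ is big,
the pair has a log terminal model $(X^+,\Delta^+)$ on which $K+\Delta^+$ is
semiample \cite[Thm.~1.2, Cor.~3.9.2]{BCHM}. Hence $K+\Delta^+\sim_\QQ0$. So
$\bar H_1$ is contracted. No other divisor is, since a contracted divisor lies
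in the stable base locus of $K_{\tilde X}+\Delta$.

Write the big divisor $\Delta^+$, up to $\QQ$-linear equivalence, as the sum of
an ample divisor and an effective divisor $E$. For small $\epsilon>0$ the pair
$(X^+,(1-\epsilon)\Delta^++\epsilon E)$ is klt with anti-ample log canonical
class. So $X^+$ is of Fano type. Such a variety is rationally connected
\cite{Zh}, and the section ring of any Weil divisor on it is finitely generated
\cite[Cor.~1.3.2]{BCHM}.
\end{proof}

\section{Appendix: the Borcherds products and the value of the volume}

\begin{proof}[Proof of Proposition \ref{prop:borch}]
Let $n=7$ or $13$. With the quadratic form $Q(x)=x\cdot x$, the lattice
$\Lambda=\Lambda_n$ is an even $\ZZ$-lattice of signature $(2n,2)$. Its dual is
$\Lambda'=(\sqrt{-3})^{-1}\Lambda$. The discriminant form $\Lambda'/\Lambda$ has
level $3$, and its order $3^{n+1}$ is a square. Let $\rho$ be the Weil
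representation on the span of the $\mathfrak e_\gamma$,
$\gamma\in\Lambda'/\Lambda$, in which $\tau\mapsto\tau+1$ acts on
$\mathfrak e_\gamma$ by $\exp(-2\pi iQ(\gamma))$. Then $\Gamma_0(3)$ fixes
$\mathfrak e_0$, and the inversion $\tau\mapsto-1/\tau$ sends $\mathfrak e_0$ to
$i^{n-1}3^{-(n+1)/2}\sum_\gamma\mathfrak e_\gamma$.

The function $f(\tau)=(\eta(\tau)\eta(3\tau))^{1-n}$ has weight $1-n$ for
$\Gamma_0(3)$. The inversion transforms it into $i^{n-1}3^{(n-1)/2}f(\tau/3)$.
Summing the transforms of $f\mathfrak e_0$ over the four cosets of $\Gamma_0(3)$
therefore gives the weakly holomorphic modular form
\[
f(\tau)\mathfrak e_0+\sum_\gamma f_\gamma(\tau)\mathfrak e_\gamma
\]
for $\rho$, where $f_\gamma$ is the part of $f(\tau/3)$ with exponents in
$\ZZ-Q(\gamma)$. It is invariant under all isometries of $\Lambda$. We have
\[
f=q^{-1}+6+\cdots\quad(n=7),\qquad
f=q^{-2}+12q^{-1}+90+\cdots\quad(n=13).
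\]

Write $f=\sum c(m)q^m$. Borcherds' theorem \cite[Thm.~13.3]{Bo} gives a
holomorphic automorphic form of weight $c(0)$ on the type IV domain of
$\Lambda$. Its divisor is the sum over $m>0$ of $c(-m)$ times the hyperplanes
$v^\perp$, where $\pm v$ runs over the pairs in $\Lambda$ with $Q(v)=m$ and the
pairs in $\Lambda'$ with $Q(v)=m/3$. Its character has finite order, because the
orthogonal group of $\Lambda$ has Kazhdan's property (T). For $n=7$ this is a
known reflective product of singular weight \cite{Sch}.

Restrict this form to $V_n^-$, which sits in an eigenspace of $\Ecal$ in
$\Lambda\otimes_\ZZ\CC$. Each $v^\perp$ cuts out the corresponding complex
mirror with multiplicity one. Each short or long mirror arises from three pairs
in $\Lambda$ and three pairs in $\Lambda'$. We get a form of weight $6$ with
divisor $6H_1$ for $n=7$, and a form of weight $90$ with divisor $6(H_2+12H_1)$
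for $n=13$. As the ball is simply connected, these have sixth roots $\Psi_7$ and
$\Psi_{13}$.

Write $\Lambda_{13}=\Lambda_{12}\oplus\Ecal e$, and let $\Psi_{12}$ be the
restriction of $(x\cdot e)^{-12}\Psi_{13}$ to $e^\perp$. It has weight $27$. The
mirrors that cut $\BB^{12}$ in a divisor are those of $\Lambda_{12}$ and the
long mirrors $(v+\xi e)^\perp$, where $v\in\Lambda_{12}$ has norm one and $\xi$
is one of the six units. So the divisor of $\Psi_{12}$ is $H_2+(12+6)H_1$.

By Feit's classification \cite{Fe}, a positive definite unimodular
$\Ecal$-lattice of rank $11$ or $12$ has a vector of norm $1$ or $2$. Applied to
$u^\perp/\Ecal u$ with $u$ isotropic, this shows that for $n=12,13$ every cusp
lies in the closure of a mirror. So $\Psi_{12}$ and $\Psi_{13}$ vanish there.
\end{proof}

\begin{proof}[Proof of the second equality in \eqref{eq:v}]
The values of $L_2,L_4,\dots,L_{12}$ and of $L_3,L_5,\dots,L_{13}$ are
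\[
\tfrac1{12},\ \tfrac1{120},\ \tfrac1{252},\ \tfrac1{240},\ \tfrac1{132},\
\tfrac{691}{32760}\qquad\text{and}\qquad
\tfrac29,\ \tfrac23,\ \tfrac{14}3,\ \tfrac{1618}{27},\ \tfrac{3694}3,\
\tfrac{111202}3 .
\]
Put $s_n=\mu_{n-1}/(6\mu_n)$. Formula \eqref{eq:mu} gives
\[
2^{12}\mu_{12}=\frac{611\cdot691\cdot809\cdot1847}
{2^{10}\cdot3^{17}\cdot5^3\cdot11},\qquad
(s_8,\dots,s_{12})=\Big(\frac{360}{809},\frac{11}{61},\frac{122}{1847},
\frac{15}{691},\frac4{611}\Big).
\]
By definition,
\[
\frac v{\mu_{12}}=1+s_{12}\Big(1+s_{11}\Big(\frac12+s_{10}\Big(\frac16
+s_9\Big(\frac1{24}+\frac{s_8}{96}\Big)\Big)\Big)\Big).
\]
From the inside out, the four brackets equal
\[
\frac{899}{19416},\qquad\frac{69095}{394792},\qquad
\frac{3057541}{5976892},\qquad\frac{4175895487}{4130032372}.
\]
Hence
\[
\frac v{\mu_{12}}=\frac{635\,038\,340\,310}{630\,862\,444\,823}
=\frac{2\cdot3^4\cdot5\cdot11\cdot71\,272\,541}{611\cdot691\cdot809\cdot1847},
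\]
which is the ratio $1.006619\ldots$ of the introduction. It follows that
\[
6\cdot2^{12}v=\frac{71\,272\,541}{2^8\cdot3^{12}\cdot5^2}
=\frac{71\,272\,541}{3\,401\,222\,400}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D.~Allcock, \emph{New complex- and quaternion-hyperbolic reflection
groups}, Duke Math. J. 103 (2000), 303--333.

\bibitem{Al2} D.~Allcock, \emph{A monstrous proposal}, in: Groups and
symmetries, CRM Proc. Lecture Notes 47, Amer. Math. Soc., 2009.

\bibitem{ACT} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The moduli space of cubic
threefolds as a ball quotient}, Mem. Amer. Math. Soc. 209 (2011), no.~985.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of
minimal models for varieties of log general type}, J. Amer. Math. Soc. 23
(2010), 405--468.

\bibitem{Bo} R.~Borcherds, \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. 132 (1998), 491--562.

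\bibitem{DK} J.-P.~Demailly, J.~Koll\'ar, \emph{Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann.
Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem{ES} V.~Emery, M.~Stover, \emph{Covolumes of nonuniform lattices in
$\mathrm{PU}(n,1)$}, Amer. J. Math. 136 (2014), 143--164.

\bibitem{En} P.~Engel, \emph{A modular interpretation of
$\mathrm{PU}(I^{\Ecal}_{12,1})\bs\BB^{12}$}, in: Report on the first Jane Street
Math+AI Workshop, arXiv:2612.50916.

\bibitem{Fe} W.~Feit, \emph{Some lattices over $\QQ(\sqrt{-3})$}, J. Algebra 52
(1978), 248--263.

\bibitem{GH} V.~Gritsenko, K.~Hulek, \emph{Uniruledness of orthogonal modular
varieties}, J. Algebraic Geom. 23 (2014), 711--725.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{La} R.~Laza, \emph{The moduli space of cubic fourfolds via the period
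map}, Ann. of Math. 172 (2010), 673--711.

\bibitem{LO} R.~Laza, K.~O'Grady, \emph{Birational geometry of the moduli space
of quartic K3 surfaces}, Compos. Math. 155 (2019), 1655--1710.

\bibitem{Lo} E.~Looijenga, \emph{Compactifications defined by arrangements I:
the ball quotient case}, Duke Math. J. 118 (2003), 151--187.

\bibitem{Lo4} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent.
Math. 177 (2009), 213--233.

\bibitem{LS} E.~Looijenga, R.~Swierstra, \emph{On period maps that are open
embeddings}, J. Reine Angew. Math. 617 (2008), 169--192.

\bibitem{LS3} E.~Looijenga, R.~Swierstra, \emph{The period map for cubic
threefolds}, Compos. Math. 143 (2007), 1037--1049.

\bibitem{MO} Y.~Maeda, Y.~Odaka, \emph{Fano Shimura varieties with mostly
branched cusps}, arXiv:2105.08254.

\bibitem{Mu} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the
non-compact case}, Invent. Math. 42 (1977), 239--272.

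\bibitem{Pr} G.~Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple
groups}, Publ. Math. IH\'ES 69 (1989), 91--117.

\bibitem{Sch} N.~Scheithauer, \emph{On the classification of automorphic
products and generalized Kac--Moody algebras}, Invent. Math. 164 (2006),
641--678.

\bibitem{Zh} Q.~Zhang, \emph{Rational connectedness of log $\QQ$-Fano
varieties}, J. Reine Angew. Math. 590 (2006), 131--142.

\end{thebibliography}

\end{document}
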